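\documentclass{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}[thm]{Claim}

\newcommand{\rd}{\mathrm{red}}
\newcommand{\bl}{\mathrm{blue}}

\title{Covering cocktail party graphs with two monochromatic\\ subgraphs of diameter two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-0.3in}

\begin{abstract}
A {\em cocktail party graph} is a complete graph with a perfect matching removed. We prove that in every $2$-coloring of the edges of a cocktail party graph, the vertices can be covered by two monochromatic subgraphs of diameter at most $2$. This settles a conjecture of English, Mattes, McCourt, and Phillips that arose from bounded diameter versions of Ryser's conjecture. We also show that the same statement fails for every complete multipartite graph whose parts have at least $8$ vertices, no matter how many parts there are.
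\end{abstract}

\section{Introduction}

A \emph{monochromatic cover} of an edge-colored graph $G$ is a collection of connected monochromatic subgraphs which together contain every vertex of $G$. The subgraphs may overlap, they may have the same color, and a single vertex counts as a subgraph of any color. If $r$ colors are used, then the monochromatic stars centered at the vertices of a maximum independent set form a cover with at most $r\alpha(G)$ members. Ryser's conjecture, in a form due to Gy\'arf\'as, asks for a smaller cover.

\begin{conj}[Ryser, see \cite{Henderson, Gyarfas}]\label{conj:ryser}
For $r \geq 2$, every $r$-edge-colored graph $G$ has a monochromatic cover with at most $(r-1)\alpha(G)$ members.
\end{conj}

The case $r=2$ is a restatement of K\H{o}nig's Theorem, and Aharoni~\cite{Aharoni} proved the case $r=3$. A recent preprint~\cite{OpenAI} gives counterexamples for infinitely many large $r$.

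Stars have diameter at most $2$, whereas Conjecture~\ref{conj:ryser} places no restriction on the diameters of the covering subgraphs. Mili\'cevi\'c~\cite{Milicevic} and DeBiasio, Kamel, McCourt, and Sheats~\cite{DKMS} proposed that these diameters can be bounded. For two colors, DeBiasio, Gir\~ao, Haxell, and Stein~\cite{DGHS} obtained a bound depending only on $\alpha(G)$, and Pokrovskiy~\cite{Pokrovskiy} showed that a bound in terms of $r$ and $\alpha(G)$ exists whenever Conjecture~\ref{conj:ryser} holds for these parameters. The optimal diameter is known in few cases. For example, when $r = \alpha(G) = 2$, Gy\'arf\'as and S\'ark\"ozy~\cite{GS1} proved that diameter $4$ suffices and left open whether $3$ does.

We consider two colors and complete multipartite graphs with at least two parts. The {\bf diameter cover number} $D(G)$ of such a graph is the least $d$ for which every $2$-edge-coloring of $G$ has a cover by two monochromatic subgraphs of diameter at most $d$. (It is denoted $D_2^2(G)$ in~\cite{EMMP}.) English, Mattes, McCourt, and Phillips~\cite{EMMP} proved that $D(G) \leq 3$ when $G$ has at least three parts, and the bipartite case was settled recently.

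\begin{thm}[DeBiasio, Gy\'arf\'as, S\'ark\"ozy~\cite{DGS}]\label{DGSthm}
Every complete multipartite graph $G$ with at least two parts satisfies $D(G) \leq 3$.
\end{thm}

It remains to decide when diameter $2$ is enough. This was done for complete tripartite graphs in~\cite{EMMP}. It was also shown there that for $k \geq 3$, the complete $k$-partite graph with one part of size $2k-1$ and all other parts of size $2$ has $D(G) = 3$.

\subsection{Cocktail party graphs and new results}

If $G$ has a part with only one vertex, then the red star and the blue star at that vertex show $D(G) \leq 2$. The first graphs to which this argument does not apply are those in which every part has two vertices. The complete $k$-partite graph with all parts of size $2$ is the {\bf cocktail party graph} $G_k$.

\begin{conj}[English, Mattes, McCourt, Phillips~\cite{EMMP}]\label{conj:cocktail}
For all $k \geq 3$, $D(G_k) = 2$.
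\end{conj}

The lower bound is simple. Color the edges between the first two parts red and all other edges blue. Then every monochromatic clique has fewer than $k$ vertices, so two of them cannot cover $G_k$.

Partial results toward the upper bound appear in~\cite{EMMP}. Gy\'arf\'as and S\'ark\"ozy later proved a relaxation in which the short paths may leave the covering sets. A set $X$ of vertices is {\em $2$-reachable} in a color if any two vertices of $X$ are joined by a path of that color with at most two edges, whose middle vertex need not belong to $X$.

\begin{thm}[Gy\'arf\'as, S\'ark\"ozy~\cite{GS2}]\label{GSthm}
In every $2$-edge-coloring of $G_k$, the vertex set is the union of two sets, each of which is $2$-reachable in some color.
\end{thm}

A subset of a $2$-reachable set is again $2$-reachable, but deleting vertices from a graph of diameter $2$ may destroy the paths between those that remain. Thus Theorem~\ref{GSthm} does not bound the diameters of the two subgraphs. Our main result proves Conjecture~\ref{conj:cocktail} in full.

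\begin{thm}\label{main}
Let $G$ be a graph in which each vertex is nonadjacent to at most one other vertex. In every $2$-coloring of $E(G)$, the set $V(G)$ can be covered by two monochromatic subgraphs of diameter at most $2$. In particular, $D(G_k) = 2$ for all $k \geq 3$.
\end{thm}

A known example shows that we cannot allow two missing edges at each vertex (cf.~\cite{DKMS, GS1}). The complement of a $7$-cycle splits into a red $7$-cycle and a blue $7$-cycle, and in this coloring a monochromatic subgraph of diameter at most $2$ has at most three vertices.

One might still expect diameter $2$ to suffice when the parts have bounded size and there are many of them, since the construction from~\cite{EMMP} mentioned above uses a part whose size grows with $k$. Our second result shows that this is not the case.

\begin{thm}\label{eight}
Let $k \geq 2$. If $G$ is a complete $k$-partite graph in which every part has at least $8$ vertices, then $D(G) = 3$.
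\end{thm}

For graphs with parts of equal size, the two theorems leave five sizes undecided.

\begin{quest}
Let $3 \leq s \leq 7$ and let $k$ be large. What is $D(G)$ if $G$ has $k$ parts, each of size $s$?
\end{quest}

The proof of Theorem~\ref{main} is self-contained. As in~\cite{GS2}, we fix two vertices at red distance greater than $2$ and examine them together with their two non-neighbors. We then label the other vertices by vectors and use the failure of various covers to find vertices with prescribed coordinates, a technique used for partite hypergraphs in~\cite{GK, HL}. The main step, in Section~\ref{sec:blue}, is to find enough blue edges among these other vertices to extend two blue stars to a cover.

\medskip
{\bf Notation.} The two colors are red and blue. We say that $u$ is {\em red to} $v$ if $uv$ is a red edge, and we write $S_{\rd}(v)$ for the set consisting of $v$ and its red neighbors. Two vertices of a set $X$ are {\em red-linked in $X$} if they are equal, are joined by a red edge, or have a common red neighbor $w \in X$. In the last case they are linked {\em through} $w$. The set $X$ is {\em red-good} if every two of its vertices are red-linked in $X$, that is, if the red subgraph on $X$ has diameter at most $2$. The same terms are used for blue, and we write only {\em linked} when the set and the color are clear.

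A {\em good cover} is a pair of sets with union $V(G)$, each of which is red-good or blue-good. The stars $S_{\rd}(v)$ and $S_{\bl}(v)$ are good in their colors. We often use the following fact: if $p,q,w \in X$, the edge $pq$ is red, and $w$ is red to $p$ or to $q$, then $w$ is red-linked in $X$ to both $p$ and $q$. The same holds in blue.

\section{Proof of Theorem~\ref{main}}

Let $G$ be as in the theorem, let $V = V(G)$, and fix a $2$-coloring of $E(G)$. Assume for contradiction that there is no good cover. No vertex is adjacent to all others, since its two stars would cover $V$. Hence each vertex $v$ has a unique non-neighbor $v' \neq v$, and $(v')' = v$.

\begin{claim}\label{patterns}
For every $v \in V$ and all colors $c,d$, possibly equal, there is a vertex $w$ such that $wv$ is an edge of color $c$ and $wv'$ is an edge of color $d$.
\end{claim}
\begin{proof}
Take the star at $v$ in the color other than $c$ and the star at $v'$ in the color other than $d$. Some vertex $w$ lies in neither star. Since $w \notin \{v,v'\}$, it is adjacent to both $v$ and $v'$, and these edges have the required colors.
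\end{proof}

The set $V$ is not red-good, so there are vertices $x$ and $y$ which are not red-linked in $V$. By Claim~\ref{patterns}, $y \neq x'$. Therefore $xy$ is a blue edge, and $x,y,x',y'$ are distinct. Set
\[T = \{x,y,x',y'\} \qquad \text{and} \qquad W = V - T.\]
Each vertex of $W$ is adjacent to all of $T$. Since $x$ and $y$ have no common red neighbor, we obtain the following.

\begin{obs}\label{xy}
Every vertex of $W$ is blue to $x$ or to $y$. Hence, in any set $Y$ containing $x$ and $y$, these two vertices are blue-linked to each other and to every vertex of $Y \cap W$.
\end{obs}

We next determine the colors inside $T$. In the special case where $x$ also belongs to a pair at blue distance greater than $2$, this configuration appears in the proof of Theorem~\ref{GSthm} in~\cite{GS2}.

\begin{claim}\label{square}
The edges $xy'$ and $x'y$ are red, and the edge $x'y'$ is blue.
\end{claim}
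\begin{proof}
The union $S_{\bl}(x) \cup S_{\bl}(y)$ contains $W \cup \{x,y\}$, so it misses $x'$ or $y'$. The claim is symmetric in $x$ and $y$, so we may assume that it misses $y'$. Then $xy'$ is red.

Suppose that $x'y$ is blue or $x'y'$ is red. We show that $Y = S_{\bl}(y') \cup \{x,y\}$ is blue-good, so that $Y$ and $S_{\rd}(y')$ form a good cover. By Observation~\ref{xy}, it is enough to link $x$ and $y$ to $y'$, and also to $x'$ if $x' \in Y$.

If $x' \in Y$, then $x'y'$ is blue, and so $x'y$ is blue by our supposition. Thus $x'$ is linked to $y$, and through $y$ to $x$. By Claim~\ref{patterns}, $y$ and $y'$ have a common blue neighbor, which lies in $Y$. By the same claim, some vertex $w$ is red to $y$ and blue to $y'$. We have $w \neq x$ because $xy$ is blue, and $w \neq x'$ by our supposition. Hence $w \in W \cap Y$, and $w$ is blue to $x$ by Observation~\ref{xy}. So $x$ and $y'$ are linked through $w$, and $Y$ is blue-good, a contradiction.
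\end{proof}

\begin{claim}\label{missing}
At least one of the triples $\{x,x',y'\}$ and $\{y,x',y'\}$ has no common blue neighbor.
\end{claim}
\begin{proof}
Suppose that $w_1$ and $w_2$ are common blue neighbors of the first and second triple, respectively. Both lie in $Y = S_{\bl}(y') \cup \{x,y\}$. The vertices $x'$ and $y'$ are linked to $x$ through $w_1$ and to $y$ through $w_2$. By Observation~\ref{xy}, $Y$ is blue-good. Then $Y$ and $S_{\rd}(y')$ form a good cover.
\end{proof}

Everything so far is preserved when we exchange $x$ with $y$ and $x'$ with $y'$. From now on we assume that
\begin{equation}\label{nobbb}
\text{no vertex is blue to all three of } x,\ x',\ y'.
\end{equation}

\subsection{The color vectors}

For $w \in W$, let $\vec w$ list the colors of the edges $wx, wy, wx', wy'$. By Observation~\ref{xy} and~\eqref{nobbb}, each such vector matches exactly one row of Figure~\ref{fig:classes}. This partitions $W$ into seven classes $A,B,C,D,F,U_1,U_2$, some of which may be empty. Let $U = U_1 \cup U_2$. All statements below about edges between $W$ and $T$ can be read from the figure.

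\begin{figure}[ht]
\centering
\begin{tabular}{l||cc|cc}
Class & $x$ & $y$ & $x'$ & $y'$\\ \hline\hline
$A$   & blue & $*$  & red  & blue\\
$B$   & red  & blue & blue & red\\ \hline
$C$   & blue & $*$  & blue & red\\
$D$   & red  & blue & red  & blue\\ \hline
$F$   & red  & blue & blue & blue\\ \hline
$U_1$ & blue & $*$  & red  & red\\
$U_2$ & red  & blue & red  & red
\end{tabular}
\caption{The vectors of the vertices in $W$, where $*$ stands for either color. Claim~\ref{AC} will show that the entries $*$ in rows $A$ and $C$ are red. Inside $T$, the edges $xy$ and $x'y'$ are blue, and $xy'$ and $x'y$ are red.}
\label{fig:classes}
\end{figure}

\begin{claim}\label{nonempty}
The classes $C$, $F$, and $U_2$ are nonempty.
\end{claim}
\begin{proof}
By Claim~\ref{patterns}, $x$ and $x'$ have a common blue neighbor. It is neither $y$ nor $y'$ by Claim~\ref{square}, so it belongs to $C$. Next, $S_{\rd}(x') \cup S_{\rd}(y') = V - F$, and hence $F \neq \varnothing$.

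Now consider $Y = \{y,x',y'\} \cup B \cup D \cup F$. Every vertex of $B \cup D \cup F$ is blue to $y$ and to an end of the blue edge $x'y'$. Moreover, $y$ is linked to $x'$ and $y'$ through a vertex of $F$. So $Y$ is blue-good. Since $S_{\bl}(x) \cup Y = V - U_2$, we have $U_2 \neq \varnothing$.
\end{proof}

The next claim collects the good sets that we will use more than once.

\begin{claim}\label{goodsets}
The following statements hold.
\begin{enumerate}
\item[(i)] The set $X_0 = \{x,x',y'\} \cup D \cup U$ is red-good.
\item[(ii)] The set $Y_0 = \{x,y,x'\} \cup B \cup C \cup F$ is blue-good.
\item[(iii)] Let $T \cup F \subseteq Y \subseteq V - U$, and suppose that $Y$ meets both $A$ and $C$. If each vertex of $A \cap Y$ is blue-linked in $Y$ to each vertex of $B \cap Y$, and each vertex of $C \cap Y$ is blue-linked in $Y$ to each vertex of $D \cap Y$, then $Y$ is blue-good.
\end{enumerate}
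\end{claim}
\begin{proof}
For (i), every vertex of $D \cup U$ is red to $x'$ and to an end of the red edge $xy'$. The vertex $x'$ is linked to $x$ and $y'$ through a vertex of $U_2$.

For (ii), every vertex of $B \cup C \cup F$ is blue to $x'$. The vertex $x'$ is linked to $x$ through a vertex of $C$ and to $y$ through a vertex of $F$. The remaining pairs are linked by Observation~\ref{xy}.

For (iii), every vertex of $Y \cap W$ is blue to an end of $xy$ and to an end of $x'y'$, so it is linked to all of $T$. Within $T$, the vertex $y$ is linked to $x'$ and $y'$ through a vertex of $F$, while $x$ is linked to $x'$ through a vertex of $C \cap Y$ and to $y'$ through a vertex of $A \cap Y$. Finally, the vertices of $A,B,C,D,F$ are blue to all of
\[\{x,y'\}, \quad \{y,x'\}, \quad \{x,x'\}, \quad \{y,y'\}, \quad \{y,x',y'\},\]
respectively. The only disjoint pairs among these five sets are those for $A,B$ and for $C,D$. Hence any two vertices of $Y \cap W$ are linked through a vertex of $T$ or by hypothesis.
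\end{proof}

The cover by $X_0$ and $Y_0$ in the next proof is essentially the cover by two blow-ups of a $5$-cycle used in~\cite{GS2}.

\begin{claim}\label{AC}
The class $A$ is nonempty, and every vertex of $A \cup C$ is red to $y$.
\end{claim}
\begin{proof}
Since $X_0 \cup Y_0 = V - A$, we have $A \neq \varnothing$.

Suppose that $a \in A$ is blue to $y$. Then $a$ is linked to every vertex of $B$ through $y$, so $T \cup \{a\} \cup B \cup C \cup F$ is blue-good by Claim~\ref{goodsets}(iii). This set forms a good cover with $S_{\rd}(x')$, which contains $A \cup D \cup U$.

Suppose that $c \in C$ is blue to $y$. Then $c$ is linked to every vertex of $D$ through $y$, so $T \cup \{c\} \cup A \cup D \cup F$ is blue-good by Claim~\ref{goodsets}(iii). This set forms a good cover with $S_{\rd}(y')$, which contains $B \cup C \cup U$.
\end{proof}

\subsection{Extending the two blue stars}\label{sec:blue}

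The blue stars at $x$ and $y$ miss only $x'$ and $y'$. We will attach $y'$ to the first star by means of $A$, and $x'$ to the second by means of $B$. The next two claims provide the edges needed for this. In each proof, the difficult case is that of a vertex $v$ whose non-neighbor $v'$ lies in $A$ or $B$. In that case $v'$ is adjacent to every other vertex of $A \cup B$, and we divide $A \cup B$ according to the colors of these edges.

\begin{claim}\label{toB}
Every vertex of $D \cup U$ has a blue neighbor in $B$.
\end{claim}
\begin{proof}
Suppose that $v \in D \cup U$ has no blue neighbor in $B$. Then $v$ is red to every vertex of $B - \{v'\}$. We first note that
\begin{equation}\label{extendX0}
X_0 \cup Z \text{ is red-good for every } Z \subseteq B - \{v'\}.
\end{equation}
Indeed, each vertex of $Z$ is red to $x$ and $y'$. It is linked to the vertices of $Z \cup D$ through $x$, to those of $U$ through $y'$, and to $x'$ through $v$.

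If $v' \notin B$, then $X_0 \cup B$ and $T \cup A \cup C \cup F$ form a good cover by~\eqref{extendX0} and Claim~\ref{goodsets}(iii). So $b := v'$ belongs to $B$. Let $A_{\rd}$ and $A_{\bl}$ be the sets of red and blue neighbors of $b$ in $A$, and define $B_{\rd}$ and $B_{\bl}$ in the same way. The only non-neighbor of $b$ is $v \notin A \cup B$, so
\[A = A_{\rd} \cup A_{\bl} \qquad \text{and} \qquad B = \{b\} \cup B_{\rd} \cup B_{\bl}.\]

If $A_{\rd} = \varnothing$, then $b$ is blue to all of $A$. In this case $T \cup A \cup \{b\} \cup C \cup F$ is blue-good by Claim~\ref{goodsets}(iii), and it forms a good cover with $X_0 \cup (B - \{b\})$. Hence $A_{\rd} \neq \varnothing$. We claim that
\[X = X_0 \cup B_{\rd} \cup \{b\} \cup A_{\rd}\]
is red-good. By~\eqref{extendX0}, we only need to check pairs containing $b$ or a vertex of $A_{\rd}$. The vertex $b$ is red to $x$, $y'$, and all of $A_{\rd} \cup B_{\rd}$. It is linked to the vertices of $D$ through $x$, to those of $U$ through $y'$, and to $x'$ through a vertex of $A_{\rd}$. Each vertex of $A_{\rd}$ is red to $x'$ and $b$. It is linked to the vertices of $A_{\rd} \cup D \cup U$ through $x'$, and to those of $\{x,y'\} \cup B_{\rd}$ through $b$. Thus $X$ is red-good.

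The vertices outside $X$ are those of $\{y\} \cup A_{\bl} \cup B_{\bl} \cup C \cup F$. If $A_{\bl} = \varnothing$, they all lie in the blue-good set $Y_0$. Otherwise they all lie in
\[T \cup A_{\bl} \cup \{b\} \cup B_{\bl} \cup C \cup F,\]
which is blue-good by Claim~\ref{goodsets}(iii), since $b$ is blue to all of $A_{\bl} \cup B_{\bl}$. In both cases we obtain a good cover, a contradiction.
\end{proof}

\begin{claim}\label{toA}
Every vertex of $C \cup U$ has a blue neighbor in $A$.
\end{claim}
\begin{proof}
Recall from Claim~\ref{AC} that all of $A \cup C$ is red to $y$. Let $X_1 = \{y,x',y'\} \cup C \cup U$. Every vertex of $C \cup U$ is red to $y'$ and to an end of the red edge $x'y$. The vertex $y'$ is linked to $y$ through a vertex of $C$ and to $x'$ through a vertex of $U$. So $X_1$ is red-good.

Suppose that $v \in C \cup U$ has no blue neighbor in $A$. Then $v$ is red to every vertex of $A - \{v'\}$, and
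\begin{equation}\label{extendX1}
X_1 \cup Z \text{ is red-good for every } Z \subseteq A - \{v'\}.
\end{equation}
Indeed, each vertex of $Z$ is red to $y$ and $x'$. It is linked to the vertices of $Z \cup C$ through $y$, to those of $U$ through $x'$, and to $y'$ through $v$.

If $v' \notin A$, then $X_1 \cup A$ forms a good cover with $S_{\bl}(y)$, which contains $\{x\} \cup B \cup D \cup F$. So $a := v'$ belongs to $A$. This time, let $A_{\rd}, A_{\bl}, B_{\rd}, B_{\bl}$ be the sets of red and blue neighbors of $a$ in $A$ and in $B$. Since $a' = v \notin A \cup B$,
\[A = \{a\} \cup A_{\rd} \cup A_{\bl} \qquad \text{and} \qquad B = B_{\rd} \cup B_{\bl}.\]

We claim that
\[Y = \{x,y,y',a\} \cup A_{\bl} \cup B_{\bl} \cup D \cup F\]
is blue-good. All vertices of $\{a\} \cup A_{\bl} \cup D \cup F$ are blue to $y'$. Each vertex of $B_{\bl}$ is blue to $y$ and $a$, so it is linked to the vertices of $B_{\bl} \cup D \cup F$ through $y$, and to those of $\{y'\} \cup A_{\bl}$ through $a$. The vertex $y'$ is linked to $x$ through $a$ and to $y$ through a vertex of $F$. The remaining pairs are linked by Observation~\ref{xy}.

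The vertices outside $Y$ are those of $\{x'\} \cup A_{\rd} \cup B_{\rd} \cup C \cup U$. If $B_{\rd} = \varnothing$, they all lie in $X_1 \cup A_{\rd}$, which is red-good by~\eqref{extendX1}. Otherwise they all lie in
\[X = X_1 \cup A_{\rd} \cup \{a\} \cup B_{\rd},\]
and we check that $X$ is red-good. By~\eqref{extendX1}, only pairs containing $a$ or a vertex of $B_{\rd}$ remain. The vertex $a$ is red to $y$, $x'$, and all of $A_{\rd} \cup B_{\rd}$. It is linked to the vertices of $C$ through $y$, to those of $U$ through $x'$, and to $y'$ through a vertex of $B_{\rd}$. Each vertex of $B_{\rd}$ is red to $y'$ and $a$. It is linked to the vertices of $B_{\rd} \cup C \cup U$ through $y'$, and to those of $\{y,x'\} \cup A_{\rd}$ through $a$. In both cases we obtain a good cover, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Partition $V$ into the sets
\[Y_1 = \{x,y'\} \cup A \cup C \cup U_1 \qquad \text{and} \qquad Y_2 = \{y,x'\} \cup B \cup D \cup F \cup U_2.\]

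In $Y_1$, the vertex $x$ is blue to all of $A \cup C \cup U_1$. The vertex $y'$ is blue to all of $A$. Hence $y'$ is linked to $x$ because $A \neq \varnothing$, and to every vertex of $C \cup U_1$ by Claim~\ref{toA}. So $Y_1$ is blue-good.

In $Y_2$, the vertex $y$ is blue to all of $B \cup D \cup F \cup U_2$. The vertex $x'$ is blue to all of $B \cup F$. Hence $x'$ is linked to $y$ because $F \neq \varnothing$, and to every vertex of $D \cup U_2$ by Claim~\ref{toB}. So $Y_2$ is blue-good.

Thus $Y_1$ and $Y_2$ form a good cover, contradicting our initial assumption. Together with the coloring given after Conjecture~\ref{conj:cocktail}, this also shows that $D(G_k) = 2$ for $k \geq 3$.
\end{proof}

\section{Proof of Theorem~\ref{eight}}

The upper bound is Theorem~\ref{DGSthm}, so it suffices to give a coloring with no good cover. We begin with the complete $k$-partite graph $H$ whose parts have exactly $8$ vertices.

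\medskip
{\bf Notation.} For $s \in \mathbb Z_{4k}$, let $\|s\| \in \{0,1,\ldots,2k\}$ be the distance from $s$ to $0$ around the cycle $\mathbb Z_{4k}$. We take $V(H) = \mathbb Z_{4k} \times \{1,2\}$, with $(s,i)$ and $(t,j)$ in the same part exactly when $s \equiv t \pmod k$. Thus $(s,i)$ and $(t,j)$ are adjacent if and only if $\|s-t\| \notin \{0,k,2k\}$. Call such an edge {\em short} if $\|s-t\| < k$ and {\em long} if $\|s-t\| > k$. Call $(s,i)$ and $(s+2k,i)$ {\em opposite}.

\medskip
We color short edges red and long edges blue, except inside $\mathbb Z_{4k} \times \{2\}$, where we color short edges blue and long edges red.

\begin{claim}\label{far}
If $\|s-t\| \geq 2k-1$ and $i \in \{1,2\}$, then $(s,i)$ and $(t,i)$ have no common red neighbor and no common blue neighbor.
\end{claim}
\begin{proof}
Suppose that $(u,j)$ is joined to $(s,i)$ and $(t,i)$ by edges of the same color. The same coloring rule applies to these two edges, so they are both short or both long. If they are short, then $s$ and $t$ are within distance $k-1$ of $u$. If they are long, then $s$ and $t$ are within distance $k-1$ of $u+2k$. Either way $\|s-t\| \leq 2k-2$, a contradiction.
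\end{proof}

\begin{proof}[Proof of Theorem~\ref{eight}]
Suppose that $X$ and $Y$ form a good cover of $H$. Opposite vertices are nonadjacent, so by Claim~\ref{far} no good set contains two opposite vertices. Since $X \cup Y = V(H)$, the set $X$ contains exactly one vertex from each opposite pair.

Let $i = 1$ if $X$ is red-good, and let $i = 2$ otherwise, in which case $X$ is blue-good. Choose $s$ with $(s,i) \in X$. Since $\|2k+1\| = 2k-1 > k$, the vertices $(s,i)$ and $(s+2k+1,i)$ are joined by a long edge. This edge is blue if $i = 1$ and red if $i = 2$. By Claim~\ref{far}, its ends cannot be linked in the color of $X$, and so $(s+2k+1,i) \notin X$. The opposite vertex $(s+1,i)$ therefore belongs to $X$. Repeating this step gives $\mathbb Z_{4k} \times \{i\} \subseteq X$, so $X$ contains two opposite vertices, a contradiction.

To pass to larger parts we duplicate vertices, as in~\cite{EMMP}. Let $G$ be a complete $k$-partite graph with all parts of size at least $8$. Choose a map $\varphi: V(G) \to V(H)$ which sends the $\ell$th part of $G$ onto the $\ell$th part of $H$ for every $\ell$, and give each edge $uv$ of $G$ the color of $\varphi(u)\varphi(v)$. The map $\varphi$ takes a monochromatic path to a monochromatic walk of the same length and color, so it takes good sets to good sets. As $\varphi$ is onto, a good cover of $G$ would yield a good cover of $H$. Hence $G$ has no good cover, and $D(G) = 3$.
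\end{proof}

\end{document}
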